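\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{ques}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\ep{\varepsilon}

\begin{document}

\title[On product-minimal spaces]{On spaces with minimal homeomorphisms
disjoint from any given minimal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We
answer two questions of Dirb\'ak, Snoha and \v Spitalsk\'y: the pseudo-circle and
all generalized solenoids are homeo-product-minimal.

Huang, Shao, Xu and Ye recently proved that a minimal system has only countably
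many pairwise disjoint non-trivial quasifactors. Using their argument,
we show that a non-degenerate compact metric space has a homeomorphism disjoint
from any given compact metrizable minimal system if and only if it has
uncountably many pairwise disjoint minimal homeomorphisms. All pseudo-solenoids
and all spaces carrying a minimal flow have this property. For pseudo-solenoids
and generalized solenoids, the given system may also be non-compact.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer has only finitely many prime divisors. Hence an infinite list
of pairwise coprime integers contains a member coprime to any prescribed positive
integer. Furstenberg's disjointness \cite{Fur} is the dynamical counterpart of
coprimality, and Huang, Shao, Xu and Ye \cite{HSXY} found that it obeys the same
principle, with uncountable lists in place of infinite ones. Here we apply this
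principle to a question about spaces: which compacta carry a minimal
homeomorphism disjoint from any prescribed minimal system?

\subsection{Background}

By a \emph{system} $(X,T)$ we mean a non-empty Hausdorff space with a continuous
self-map. It is \emph{minimal} if every forward orbit is dense. Two minimal
systems are \emph{disjoint} if their product is minimal; for compact systems this
agrees with Furstenberg's definition.

A metrizable space is called minimal if it admits a minimal map. This property
does not pass to products. Boro\'nski, Clark and Oprocha \cite{BCO} found a
continuum with a minimal homeomorphism whose square has none. Dirb\'ak, Snoha and
\v Spitalsk\'y \cite{DSS} then showed that the squares of the spaces built in
\cite{DST} have no minimal map at all. The circle behaves in the opposite way:
each metrizable minimal system is disjoint from some rotation \cite{KST}. This led
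to the following notion.

\begin{de}[\cite{DSS}]
A compact metrizable space $Y$ is \emph{homeo-product-minimal} (HPM) if for every
minimal system $(X,T)$, with $X$ metrizable but not necessarily compact, there is
a homeomorphism $S$ of $Y$ such that $T\times S$ is minimal. If $S$ is only
required to be continuous, $Y$ is \emph{product-minimal}.
\end{de}

We call $(X,T)$ the \emph{base}. We say that $Y$ is \emph{compactly HPM} if the
requirement holds for all compact metrizable bases. By \cite[Theorem B]{DSS}, the
HPM spaces include:
\begin{itemize}
\item the Cantor space and all compact connected metrizable abelian groups;
\item the Klein bottle, and the Sierpi\'nski curves on it and on the torus;
\item closed connected manifolds with a free action of a non-trivial compact
connected Lie group;
\item spaces with a minimal flow whose centralizer acts transitively on points.
\end{itemize}

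Two problems posed in \cite[Subsection 1.2]{DSS} ask whether the pseudo-circle is
(homeo-)product-minimal, and whether all generalized solenoids are. We are not
aware of an earlier solution of either. Handel \cite{Ha} constructed a minimal
homeomorphism of the pseudo-circle, but this continuum contains no arc and so
carries no non-trivial flow. A \emph{generalized solenoid} is the suspension space
of a minimal homeomorphism of the Cantor set. It carries a minimal flow, but unless
it is a solenoid it is not homogeneous, and the last item above does not apply.

It is also shown in \cite{DSS} that a non-degenerate space with only countably many
minimal homeomorphisms is not HPM. Our first result identifies the right sense of
``many'' for compact bases.

\subsection{Main results}

Write $\mathfrak c=2^{\aleph_0}$. Spaces of maps carry the uniform topology.

\begin{thma}[Characterization by pairwise disjoint families]\label{A}
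Let $Y$ be a compact metrizable space with more than one point. Let $\F$ be either
the space of all homeomorphisms of $Y$ or the space of all continuous self-maps of
$Y$. The following are equivalent.
\begin{enumerate}
\item For every compact metrizable minimal system $(X,T)$ there is $S\in\F$ with
$T\times S$ minimal.
\item The same holds whenever $(X,T)$ is a minimal product of at most countably
many members of $\F$, the empty product being a point.
\item $\F$ contains an uncountable set of pairwise disjoint minimal maps.
\item $\F$ contains a Cantor set of pairwise disjoint minimal maps.
\item For every compact Hausdorff minimal system $(X,T)$ of weight less than
$\mathfrak c$ there is $S\in\F$ with $T\times S$ minimal.
\end{enumerate}
\end{thma}

Thus a space only has to be tested against its own maps. We now turn to the two
problems above. A \emph{pseudo-solenoid} is a hereditarily indecomposable inverse
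limit of circles whose bonding maps have positive degrees. When all degrees are
one, it is the pseudo-circle.

\begin{thma}[Pseudo-solenoids]\label{B}
Every pseudo-solenoid has uncountably many pairwise disjoint minimal
homeomorphisms, and is HPM. In particular, the pseudo-circle is HPM.
\end{thma}

For compact bases, the hypothesis on the centralizer in \cite{DSS} can be dropped.

\begin{thma}[Spaces with a minimal flow]\label{C}
Every compact metrizable space admitting a minimal continuous flow is compactly
HPM.
\end{thma}

\begin{thma}[Generalized solenoids]\label{D}
Every generalized solenoid is HPM.
\end{thma}

By Theorem \ref{A}, all these spaces also admit minimal products with all compact
minimal systems of weight less than $\mathfrak c$.

The main tool for Theorem \ref{A} is the countability argument of
\cite[Theorem E]{HSXY}. Each system that is not disjoint from $X$ produces two
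closed subsets of $X$ that miss each other, while sets produced by two disjoint
systems must meet. A small base of the topology leaves room for few such pairs.
Section \ref{sec-count} adapts this argument to non-invertible maps and to
arbitrary weight. It does not extend to non-compact bases (Example \ref{ex-K}).
For the two problems we use a Baire category argument with circle rotations, in the spirit
of \cite{KST,DSS}. For metrizable bases that argument needs no compactness, but
it uses circles special to the spaces in Theorems \ref{B} and \ref{D}.

\subsection{Some examples}

\begin{exam}
Let $P$ be the pseudo-circle. By Theorem \ref{B}, $P\times Z$ is a minimal space for
every minimal space $Z$. Moreover, every finite or countable power of $P$ has a
minimal homeomorphism.
\end{exam}

\begin{exam}
The bound in Theorem \ref{A}(5) is sharp. Let $(X,T)$ be a minimal subsystem of the
product of all minimal systems $(Y,S)$ with $S\in\F$. Its weight is at most
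$\mathfrak c$. For each such $S$, the system $T\times S$ has the non-minimal factor
$S\times S$.
\end{exam}

\begin{exam}\label{ex-K}
Let $K\subset\T=\R/\Z$ be a Cantor set that is a Kronecker set
\cite[Chapter 5]{Ru}. Then the multiples of the inclusion $\iota:K\to\T$ are
uniformly dense in the non-discrete group $X=C(K,\T)$, so $Tx=x+\iota$ is minimal.
The rotations by $\alpha\in K$ are pairwise disjoint, because $K$ is independent.
Yet evaluation at $\alpha$ makes each of them a factor of $X$, so none of them is
disjoint from $X$.
\end{exam}

\subsection*{Organization of the paper}

Section \ref{sec-pre} collects basic facts. Section \ref{sec-count} contains the
countability argument, and Section \ref{sec-A} the proof of Theorem \ref{A}. Crooked
maps are prepared in Section \ref{sec-crooked} and used in Section \ref{sec-B} to
prove Theorem \ref{B}. Theorems \ref{C} and \ref{D} are proved in Section
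\ref{sec-CD}. Section \ref{sec-open} lists what remains open.

\section{Preliminaries}\label{sec-pre}

We write $\N=\{1,2,\dots\}$, and $\|u-v\|$ for the distance in $\T$. Finite powers
of $\T$ carry the maximum metric. A set $J$ is \emph{invariant} under $T$ if
$TJ\subset J$.

\subsection{Minimal systems}

We use the following standard facts about compact systems. Minimal subsets exist,
and two of them are equal or disjoint. A minimal map is onto. A product is minimal
if all its finite subproducts are. If $X$ is connected and $T$ is minimal, then
$T^N$ is minimal for every $N\in\N$.

\begin{lem}\label{open}
Let $Z$ be compact metrizable, $W\subset Z$ open and $A\subset\N$. The set of
continuous maps $R:Z\to Z$ with $\bigcup_{n\in A}R^{-n}W=Z$ is open.
\end{lem}

\begin{proof}
Given such an $R$, choose a finite set $A'\subset A$ and a closed cover
$(K_n)_{n\in A'}$ of $Z$ with $R^nK_n\subset W$. These inclusions persist under
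small perturbations of $R$.
\end{proof}

\subsection{Sweeping sets}

A set $A\subset\N$ \emph{sweeps} $(Y,S)$ if $\{S^ny:n\in A\}$ is dense for every
$y\in Y$. This is the $A$-minimality of Bernshteyn and Frisch \cite{BF}. The next
lemma restates a criterion from \cite[Section 2]{DSS}.

\begin{lem}\label{sweep}
Let $(X,T)$ be minimal with $X$ metrizable. There are infinite sets
$A_0,A_1,\dots\subset\N$ such that $T\times S$ is minimal for every compact system
$(Y,S)$ swept by all $A_j$.
\end{lem}

\begin{proof}
Since $X$ is separable, it has a base $(U_j)_{j\ge0}$ of non-empty open sets. Fix
$x_0\in X$ and put $A_j=\{n\in\N:T^nx_0\in U_j\}$. These sets are infinite, as every
$T^mx_0$ has a dense orbit. If they all sweep $(Y,S)$, then every point $(x_0,y)$
has a dense orbit.

Let $J\subset X\times Y$ be non-empty, closed and invariant. Since $Y$ is compact,
the projection of $J$ to $X$ is closed. It is also invariant, so it contains $x_0$.
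Hence $J=X\times Y$.
\end{proof}

\begin{lem}\label{angles}
Let $A\subset\N$ be infinite and $r\in\N$. The set of $\alpha\in\R^r$ for which
$\{n\alpha:n\in A\}$ is dense modulo $\Z^r$ is a dense $G_\delta$ set.
\end{lem}

\begin{proof}
For a non-empty open set $W\subset\T^r$, the set $\{\alpha:n\alpha\in W\}$ is open
and $1/n$-dense. So its union over $n\in A$ is open and dense. Intersect these
unions over a countable base of $\T^r$.
\end{proof}

\subsection{Flows and time changes}

Let $(\phi_t)_{t\in\R}$ be a minimal flow on a compact metrizable space $Y$. Then $Y$
is connected. For each non-empty open set $V$ there is $g>0$ such that every orbit
segment of duration $g$ meets $V$.

Let $\mathcal R$ be the set of positive functions in $C(Y)$. It is open in $C(Y)$,
hence a Baire space. For $a\in\mathcal R$, define the time change $\phi^a$ by
\[
\phi^a_t(y)=\phi_s(y),\qquad\text{where }\int_0^s a(\phi_ry)\,dr=t .
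\]
It is a minimal flow, and the homeomorphism $S_a=\phi^a_1$ depends continuously on
$a$. Note that $(\phi^a)^b=\phi^{ab}$, and that $S_{\lambda a}=\phi^a_{1/\lambda}$
for constants $\lambda>0$. The following fact is classical.

\begin{lem}\label{timet}
The map $\phi_t$ is minimal for all but countably many $t>0$.
\end{lem}

\begin{proof}
Let $M\ne Y$ be a minimal subset for $\phi_t$. The closed group
$\{s:\phi_sM=M\}$ contains $t$ and is not $\R$, so it equals $c\Z$ for some $c>0$.
The sets $\phi_sM$, $0\le s<c$, partition $Y$. The function equal to
$\exp(2\pi is/c)$ on $\phi_sM$ is continuous. Functions obtained in this way from
different values of $c$ are at uniform distance $2$. So only countably many $c$
occur, and $t\in c\N$.
\end{proof}

\section{Countability of non-disjoint systems}\label{sec-count}

For homeomorphisms of compact metric spaces, the next proposition follows from
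\cite[Theorem E]{HSXY}, and the proof below is theirs with one simplification. They
consider the largest $k$ with $A\cap TA\cap\dots\cap T^{k-1}A\neq\emptyset$, where
$A$ is a fibre of a joining. We choose the joining to be minimal, which forces
$k=1$. A related result for jointly disjoint sequences is
\cite[Theorem 4.3]{GL}.

\begin{prop}\label{count}
Let $\kappa$ be an infinite cardinal and $(X,T)$ a compact minimal system of weight
at most $\kappa$. Let $(Y_i,S_i)$, $i\in I$, be pairwise disjoint compact minimal
systems. Then $T\times S_i$ is minimal for all but at most $\kappa$ indices $i$.
\end{prop}

\begin{proof}
We may assume that no $T\times S_i$ is minimal, and we show that $|I|\le\kappa$.
Choose a minimal subset $J_i\subsetneq X\times Y_i$. It projects onto both factors.
Put $J_i[y]=\{x:(x,y)\in J_i\}$ and $J_i'=(T\times\mathrm{id})J_i$. Then $J_i'$ is
also a minimal subset, and its fibres are $J'_i[y]=T(J_i[y])$.

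If $J_i'=J_i$, then every $J_i[y]$ is a non-empty closed $T$-invariant set, which
gives $J_i=X\times Y_i$. Therefore $J_i\cap J_i'=\emptyset$. Fix $y_i\in Y_i$ and
put $K_i=J_i[y_i]$. Then
\begin{equation}\label{miss}
K_i\cap TK_i=\emptyset .
\end{equation}

For $i\ne j$, consider the set
\[
\{(y,y')\in Y_i\times Y_j: J_i[y]\cap J'_j[y']\neq\emptyset\}.
\]
It is closed by compactness, and it is invariant under $S_i\times S_j$. It is
non-empty because $J_i$ and $J'_j$ both project onto $X$. Since $S_i\times S_j$ is
minimal, this set is all of $Y_i\times Y_j$. In particular,
\begin{equation}\label{meet}
K_i\cap TK_j\neq\emptyset\qquad(i\neq j).
\end{equation}

Fix a base of $X$ of size at most $\kappa$. By \eqref{miss} and compactness, there
is a finite union $W_i$ of basic sets with $K_i\subset W_i\subset X\setminus TK_i$.
For $i\ne j$, the set $TK_j$ misses $W_j$, but it meets $W_i$ by \eqref{meet}. Hence
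$i\mapsto W_i$ is injective, and $|I|\le\kappa$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec-A}

\begin{proof}[Proof of Theorem \ref{A}]
The implications (5) $\Rightarrow$ (1) $\Rightarrow$ (2) are immediate.

(2) $\Rightarrow$ (3). We choose $S_\alpha\in\F$, $\alpha<\omega_1$, by recursion,
so that all finite products with distinct indices are minimal. At stage $\alpha$,
the countable product $T=\prod_{\beta<\alpha}S_\beta$ is minimal. By (2) there is
$S_\alpha$ with $T\times S_\alpha$ minimal. The maps $S_\alpha$ are distinct,
because $S\times S$ leaves the diagonal invariant and so is never minimal.

(3) $\Rightarrow$ (4). This is the usual argument for $G_\delta$ relations; compare
\cite{Ku}. The space $\F$ is Polish. By Lemma \ref{open}, the set
\[
\mathcal D=\{(S,S')\in\F^2:S\times S'\text{ is minimal}\}
\]
is a $G_\delta$ set. Let $E$ be a family as in (3). After discarding countably many
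members, we may assume that $E$ has no isolated points. Let $Q$ be its closure in
$\F$. The pairs of distinct members of $E$ are dense in $Q\times Q$, so $\mathcal D$
is comeagre there. Mycielski's theorem \cite[Theorem 19.1]{Ke} gives a Cantor set
in $Q$ all of whose pairs of distinct points lie in $\mathcal D$. Its members are
minimal, being factors of minimal products.

(4) $\Rightarrow$ (5). Choose an infinite $\kappa<\mathfrak c$ that bounds the
weight of $X$. By Proposition \ref{count}, at most $\kappa$ members of the Cantor
set fail to be disjoint from $X$.
\end{proof}

It is asked in \cite{DSS} whether a minimal continuum that admits minimal skew
products over all compact minimal bases must be product-minimal. Theorem \ref{A}
gives a partial answer.

\begin{cor}
Let $Y$ be a non-degenerate continuum. Suppose that $\F$ contains a minimal map but
no non-degenerate continuum. Suppose also that over every infinite compact
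metrizable minimal system $(X,T)$ there is a minimal skew product
$(x,y)\mapsto(Tx,g_xy)$ with all $g_x\in\F$. Then the conditions of Theorem \ref{A}
hold.
\end{cor}

\begin{proof}
We check (2). For the one-point base, use a minimal member of $\F$. Every other
base in (2) is a non-degenerate continuum. The continuous map $x\mapsto g_x$ is
then constant, so the skew product is a direct product.
\end{proof}

\section{Crooked maps and pseudo-solenoids}\label{sec-crooked}

We rely on Fearnley's classification.

\begin{thm}[\cite{Fe}]\label{fearnley}
Two hereditarily indecomposable circle-like continua are homeomorphic if and only
if their first \v Cech cohomology groups are isomorphic.
\end{thm}

An inverse limit of circles with bonding maps of degrees $d_0,d_1,\dots\geq1$ is
circle-like, and its cohomology depends only on $(d_n)$. So a pseudo-solenoid is
determined up to homeomorphism by its sequence of degrees.

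\subsection{Periodic crooked maps}

A continuous map $F:\R\to\R$ is \emph{$\delta$-crooked} if for all $a\le b$ with
$|F(a)-F(b)|\le2$ there are $a\le a'\le b'\le b$ with
\[
|F(a')-F(b)|\le\delta\quad\text{and}\quad|F(b')-F(a)|\le\delta .
\]
Crookedness goes back to Bing \cite{Bi}, and maps built from a repeated crooked
pattern appear in \cite{MT}. We include a proof of the version we need.

\begin{lem}\label{crooked}
For all $\delta>0$ and $q\in\N$ there is a $\delta$-crooked map $F$ with
$F(x+1/q)=F(x)+1/q$ for all $x\in\R$.
\end{lem}

\begin{proof}
A \emph{walk} is a sequence of integers with consecutive differences $\pm1$. A
\emph{crossing} is a finite walk whose interior values lie strictly between its
two end values. For integers $a\ne b$ we define a walk $C(a,b)$ from $a$ to $b$. It
is monotone if $|a-b|\le2$. If $b-a\ge3$, it is the concatenation
\[
C(a,b)=C(a,b-1)\,C(b-1,a+1)\,C(a+1,b),
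\]
and the case $a-b\ge3$ is symmetric. By induction, $C(a,b)$ is a crossing.

\medskip\noindent\textbf{Claim.} \emph{A crossing from $i$ to $j$ contained in
$C(a,b)$, with $|i-j|\ge3$, visits a neighbour of $j$ and later a neighbour of $i$.}
\medskip

We use induction on $|a-b|$, and may assume that $b-a\ge3$. If the crossing lies in
one of the three pieces, the inductive hypothesis applies. Otherwise it has one of
the two junctions in its interior.

If this is the first junction, of value $b-1$, then the crossing has an end of
value $b$. That end must be the last point of $C(a,b)$. So the second junction is
interior too. Likewise, if the second junction is interior, the crossing starts at
the first point of $C(a,b)$, and the first junction is interior. In both cases the
crossing is all of $C(a,b)$, and the two junctions are the required visits. This
proves the Claim.

Take a multiple $N$ of $q$ with $5/N\le\delta$, and put $L=2N+3$. Let $w:\Z\to\Z$ be
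the concatenation, over all $i\in\Z$, of the two pieces
\[
C(i,i+L-1)\,C(i+L-1,i+1).
\]
If $M$ is the number of steps in these two pieces, then $w(x+M)=w(x)+1$. Any two
consecutive pieces of $w$ form a part of some $C(i,i+L)$. A crossing whose ends
differ by at most $2N$ contains no whole piece, so it lies in two consecutive
pieces. Hence the Claim holds for all such crossings in $w$.

Extend $w$ linearly to $\R$. Let $a\le b$ be real with $|w(a)-w(b)|\le2N$. We find
$a\le a'\le b'\le b$ with $|w(a')-w(b)|\le5$ and $|w(b')-w(a)|\le5$. If
$|w(a)-w(b)|\le5$, take $a'=b'=a$. Otherwise assume that $w(a)<w(b)$, the other case
being symmetric. Put $i=\lceil w(a)\rceil$ and $j=\lfloor w(b)\rfloor$, so that
$3\le j-i\le2N$. Take the first time in $[a,b]$ at which $w=j$, and the last
earlier time at which $w=i$. They bound a crossing inside $[a,b]$, and the Claim
provides $a'$ and $b'$.

Thus $F(x)=w(MNx)/N$ is $\delta$-crooked. It satisfies $F(x+1/N)=F(x)+1/N$, and $q$
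divides $N$.
\end{proof}

\subsection{Inverse limits}

Given maps $f_n:\T\to\T$, $n\ge0$, put $f_{m,n}=f_m\circ\dots\circ f_{n-1}$ for
$m<n$, and $f_{n,n}=\mathrm{id}$. Let
\[
P=\{(z_n)_{n\ge0}: f_n(z_{n+1})=z_n\text{ for all }n\}.
\]
We consider numbers $\ep_n>0$ satisfying
\begin{equation}\label{mod}
\|u-v\|\le2\ep_n\ \Longrightarrow\ \|f_{m,n}(u)-f_{m,n}(v)\|\le2^{-n}\quad(m\le n).
\end{equation}

\begin{lem}\label{hi}
Suppose that \eqref{mod} holds, and that each $f_n$ has positive degree and an
$\ep_n$-crooked lift $F_n$. Then $P$ is a pseudo-solenoid.
\end{lem}

\begin{proof}
We show that any two intersecting subcontinua $K,K'$ of $P$ are nested. Suppose
instead that $x\in K\setminus K'$ and $y\in K'\setminus K$. Write $K_n,K'_n$ for the
$n$-th projections. For some $m$ we have $x_m\notin K'_m$ and $y_m\notin K_m$. The
same then holds at all later levels, where $K_n$ and $K_n'$ are therefore arcs or
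points. By \eqref{mod}, there is $n\ge m$ with
\begin{equation}\label{far}
\operatorname{dist}(x_n,K'_n)>\ep_n\quad\text{and}\quad
\operatorname{dist}(y_n,K_n)>\ep_n .
\end{equation}

Lift $K_{n+1}$ and $K'_{n+1}$ to intersecting compact intervals $I,I'\subset\R$. Let
$a\in I$ lift $x_{n+1}$, and let $b\in I'$ lift $y_{n+1}$. By symmetry we may assume
that $a\le b$. The intervals $F_n(I)$ and $F_n(I')$ intersect. Each has length less
than $1$, since they project onto $K_n$ and $K_n'$. So $|F_n(a)-F_n(b)|\le2$, and
crookedness gives points $a'\le b'$ in $[a,b]\subset I\cup I'$.

Since $F_n(a')$ is within $\ep_n$ of a lift of $y_n$, \eqref{far} gives
$a'\notin I$. Hence $a'\in I'$, and so $b'\in[a',b]\subset I'$. But $F_n(b')$ is
within $\ep_n$ of a lift of $x_n$, which contradicts \eqref{far}.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec-B}

The following construction is a branching, inverse limit form of Handel's
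\cite{Ha}, which in turn rests on the method of Anosov and Katok \cite{AK}.

\begin{prop}\label{family}
Let $Y$ be a pseudo-solenoid and let $A_0,A_1,\dots\subset\N$ be infinite. There are
homeomorphisms $S_t$ of $Y$, $t\in\{0,1\}^{\N}$, such that every $A_j$ sweeps
$S_t\times S_{t'}$ whenever $t\ne t'$.
\end{prop}

\begin{proof}
Let $Y$ be given by bonding maps of degrees $d_0,d_1,\dots$. We write $t|n$ for the
initial word of length $n$ of $t$.

\medskip\noindent\textbf{Step 1. The approximations.} We choose numbers $\ep_n>0$,
strictly increasing integers $k_n\in\N$, rationals $\alpha_s$ for $s\in\{0,1\}^n$,
and maps $f_n:\T\to\T$ with the following properties.
\begin{itemize}
\item[(a)] Condition \eqref{mod} holds, and $\ep_{n+1}\le\ep_n/2$.
\item[(b)] For each $j\le n$, the set
$\{(k\alpha_s)_{s\in\{0,1\}^n}:k\in A_j,\ k\le k_n\}$ is $\ep_n$-dense in
$\T^{2^n}$.
\item[(c)] The map $f_n$ has degree $d_n$ and an $\ep_n$-crooked lift. Moreover,
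$f_n(u+\alpha_s/d_n)=f_n(u)+\alpha_s$ for all $u\in\T$ and $s\in\{0,1\}^n$.
\item[(d)] For $s\in\{0,1\}^{n+1}$, $m\le n$, $|k|\le k_n$ and $u\in\T$,
\[
\big\|f_{m,n+1}(u+k\alpha_s)-f_{m,n}\big(f_n(u)+k\alpha_{s|n}\big)\big\|\le\ep_n/2 .
\]
\end{itemize}

At stage $n$ the maps $f_0,\dots,f_{n-1}$ are known, and we first choose $\ep_n$ as in
(a). If $n\ge1$, then by (c) the left side of (d) for the index $n-1$ vanishes when
$\alpha_s=\alpha_{s|(n-1)}/d_{n-1}$. By uniform continuity, (d) for the index $n-1$
holds on a non-empty open set of vectors $(\alpha_s)_{s\in\{0,1\}^n}$. For $n=0$
there is no constraint.

By Lemma \ref{angles}, this open set contains a vector whose multiples along each of
$A_0,\dots,A_n$ are dense. Choose $k_n$ so large that the sets in (b) are
$\ep_n/2$-dense. Then replace the vector by a nearby rational one, keeping (b) and
(d).

Finally, let $q$ be a common denominator of these $\alpha_s$, and let $F$ be given
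by Lemma \ref{crooked} for $\ep_n$ and $q$. Let $f_n$ be the circle map with lift
$x\mapsto F(d_nx)$. It satisfies (c).

By Lemma \ref{hi} and Theorem \ref{fearnley}, the inverse limit $P$ is homeomorphic
to $Y$. It remains to construct the homeomorphisms on $P$.

\medskip\noindent\textbf{Step 2. The homeomorphisms.} For $k\in\Z$ and $z\in P$, put
\[
(\Phi_t^kz)_m=\lim_{n\to\infty}f_{m,n}(z_n+k\alpha_{t|n}).
\]
Apply (d) with $u=z_{n+1}$. Once $n\ge m$ and $k_n\ge|k|$, the terms with indices $n$
and $n+1$ differ by at most $\ep_n/2$. So the limit is uniform in $z$, and it defines
a continuous map $\Phi^k_t:P\to P$. Summing the errors gives
\begin{equation}\label{approx}
\big\|(\Phi_t^kz)_n-(z_n+k\alpha_{t|n})\big\|\le\ep_n\qquad(|k|\le k_n).
\end{equation}

Let $k,l\in\Z$. For all large $n$, \eqref{approx} and \eqref{mod} give
\[
\big\|f_{m,n}\big((\Phi^l_tz)_n+k\alpha_{t|n}\big)
-f_{m,n}\big(z_n+(k+l)\alpha_{t|n}\big)\big\|\le2^{-n}.
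\]
Letting $n\to\infty$, we get $\Phi^k_t\circ\Phi^l_t=\Phi^{k+l}_t$. Also
$\Phi^0_t=\mathrm{id}$. Thus $S_t=\Phi_t^1$ is a homeomorphism, and
$S_t^k=\Phi_t^k$.

\medskip\noindent\textbf{Step 3. Sweeping.} Fix $t\ne t'$, $j\ge0$ and
$z,z',w,w'\in P$. Take any $n\ge j$ with $t|n\neq t'|n$. By (b), there is $k\in A_j$
with $k\le k_n$ and
\[
\|z_n+k\alpha_{t|n}-w_n\|\le\ep_n,\qquad\|z'_n+k\alpha_{t'|n}-w'_n\|\le\ep_n .
\]
By \eqref{approx} and \eqref{mod}, for all $m\le n$ we have
\[
\|(S^k_tz)_m-w_m\|\le2^{-n},\qquad\|(S^k_{t'}z')_m-w'_m\|\le2^{-n}.
\]
Since $n$ can be arbitrarily large, $(w,w')$ lies in the closure of
$\{(S_t^kz,S_{t'}^kz'):k\in A_j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{family} with all $A_j=\N$. The maps $S_t$ are minimal and
pairwise disjoint, hence distinct. By Proposition \ref{count}, each compact
metrizable minimal system is disjoint from all but countably many members of this
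one family.

For an arbitrary metrizable minimal base $(X,T)$, apply Proposition \ref{family} to
the sets $A_j$ of Lemma \ref{sweep}. Each $A_j$ sweeps each $S_t$, so $T\times S_t$
is minimal.
\end{proof}

\section{The proofs of Theorem \ref{C} and Theorem \ref{D}}\label{sec-CD}

Both proofs use small time changes. For $\ell,L>0$ and $0\le u\le\ell$, put
\[
\beta_{\ell,L}(u)=1+2\Big(\frac L\ell-1\Big)\sin^2\frac{\pi u}{\ell}.
\]
This function equals $1$ at both ends of $[0,\ell]$, and
\begin{equation}\label{bump}
\int_0^\ell\beta_{\ell,L}(u)\,du=L,\qquad
|\beta_{\ell,L}-1|\le\frac{2|L-\ell|}{\ell}.
\end{equation}
It therefore turns an orbit segment of duration $\ell$ into one of duration $L$.

\subsection{Proof of Theorem \ref{C}}

Let $\phi$ be a minimal flow on $Y$. A point and a circle are HPM, the latter by
Lemmas \ref{sweep} and \ref{angles}. So we may assume that $\phi$ has no periodic
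orbit.

We verify condition (2) of Theorem \ref{A}. The bases occurring there are connected,
because $Y$ is. So let $(X,T)$ be a compact connected metrizable minimal system.
For non-empty open sets $U\subset X$ and $V\subset Y$, put
\[
\mathcal O(U,V)=\Big\{a\in\mathcal R:
\bigcup_{n\in\N}(T\times S_a)^{-n}(U\times V)=X\times Y\Big\}.
\]
This set is open by Lemma \ref{open}. We show that it is dense. Baire's theorem,
applied to countable bases of $X$ and $Y$, then gives $a$ with $T\times S_a$
minimal.

Fix $a\in\mathcal R$ and $0<\ep<1$, and put $\psi=\phi^a$. Choose $g$ so that every
$\psi$-orbit segment of duration $g$ meets $V$. Choose an integer $N>g$ with
$2g/(N-g)\le\ep$. Since $T^N$ is minimal, there is $k$ with
\[
X=\bigcup_{j=1}^kT^{-jN}U .
\]

Fix $y_0\in Y$ and put $s_0=0$. For $1\le j\le k$, choose $s_j\in[jN,jN+g]$ with
$\psi_{s_j}y_0\in V$. The numbers $\ell_j=s_j-s_{j-1}$ satisfy $|\ell_j-N|\le g$. The
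orbit segment $\psi_{[0,s_k]}y_0$ is an embedded arc. Define $b$ on it by
\[
b(\psi_{s_{j-1}+u}\,y_0)=\beta_{\ell_j,N}(u)\qquad(0\le u\le\ell_j).
\]
By \eqref{bump} and Tietze's theorem, $b$ extends to a continuous function on $Y$
with $|b-1|\le\ep$. By \eqref{bump} again,
\[
S_{ab}^{jN}y_0=\psi_{s_j}y_0\in V\qquad(1\le j\le k).
\]

By Lemma \ref{timet}, there is $\lambda$ arbitrarily close to $1$ for which
$S=S_{\lambda ab}$ is minimal. If $\lambda$ is close enough to $1$, the open set
$W=\bigcap_{j=1}^kS^{-jN}V$ still contains $y_0$. Given $(x,y)\in X\times Y$, choose
$m\ge0$ with $S^my\in W$. Then choose $j\le k$ with $T^{jN}(T^mx)\in U$. We obtain
\[
(T\times S)^{m+jN}(x,y)\in U\times V .
\]
So $\lambda ab\in\mathcal O(U,V)$, and $\lambda ab$ can be made arbitrarily close to
$a$. This verifies (2), and Theorem \ref{A} completes the proof. \qed

\subsection{Proof of Theorem \ref{D}}

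Let $h$ be a minimal homeomorphism of the Cantor set $C$. Let $Y$ be the quotient of
$C\times[0,1]$ by $(c,1)\sim(hc,0)$, and let $\phi$ be the suspension flow. Compact
bases are covered by Theorem \ref{C}. To treat all bases, take an infinite set
$A\subset\N$ and a non-empty open set $V\subset Y$, and put
\[
\mathcal O(A,V)=\Big\{a\in\mathcal R:\bigcup_{n\in A}S_a^{-n}V=Y\Big\}.
\]
This set is open by Lemma \ref{open}. By Baire's theorem and Lemma \ref{sweep}, it
suffices to show that it is dense. We do this by creating a circle factor with one
fibre inside $V$.

Fix $a\in\mathcal R$ and $0<\ep<1$, and put $\psi=\phi^a$. Choose a non-empty clopen
set $D\subset C$ and $\tau\in(0,1)$ with $D\times\{\tau\}\subset V$. We identify
subsets of $D$ with subsets of $D\times\{\tau\}$. Every non-empty clopen set
$E\subset D$ is a global cross-section of $\psi$. Its first return map is a
homeomorphism, and its return time $R_E$ is continuous. Put $g=\max R_D$, and
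choose an integer $L>g+3$ with
\[
\frac{2(g+3)}{L-g-3}\le\ep .
\]

\medskip\noindent\textbf{Claim.} \emph{There is a non-empty clopen set $E\subset D$
with $|R_E-L|\le g+3$.}

\begin{proof}[Proof of Claim]
Since $h$ has no periodic points, there is a non-empty clopen set $D_0\subset D$ with
$R_{D_0}>L^2$. Partition $D_0$ into finitely many clopen cells with two properties.
First, the number of visits to $D$ up to the first return to $D_0$ is constant on
each cell. Second, the time of each of these visits, including the return, varies
by less than $1$ on each cell. The successive images of the cells in $D$, before the
return, form a clopen partition of $D$. Call its members \emph{levels}.

Pick a point $e$ in a cell. Put $H=R_{D_0}(e)$ and $m=\lfloor H/L\rfloor$. Then
$m\ge L$, so $L\le H/m\le L+1$. For each $0\le i<m$, mark the first level that $e$
visits at a time at least $iH/m$. This visit occurs by the time
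$iH/m+g<(i+1)H/m$. Do this for every cell, and let $E$ be the union of the marked
levels. Note that $D_0\subset E$.

For the point $e$, the gaps between successive visits to $E$, up to time $H$, are
within $g$ of $H/m$. For the other points of its cell, these gaps change by less
than $2$. Hence $|R_E-L|\le g+3$.
\end{proof}

Define $b$ on $Y$ by
\[
b(\psi_ue)=\beta_{R_E(e),L}(u)\qquad(e\in E,\ 0\le u\le R_E(e)).
\]
It is well defined and continuous, since it equals $1$ at both ends of each
segment. By \eqref{bump}, we have $|b-1|\le\ep$, and the flow $\theta=\phi^{ab}$
returns to $E$ in time exactly $L$. Thus $\theta_LE=E$ and $Y=\theta_{[0,L]}E$.

Since $E$ is a compact subset of $V$, there is $\eta>0$ with
$\theta_{(-\eta,\eta)}E\subset V$. By Lemma \ref{angles}, there is $\lambda$
arbitrarily close to $1$ such that $\{n/\lambda:n\in A\}$ is dense modulo $L$. Given
$y=\theta_ue$ with $e\in E$, choose $n\in A$ with $u+n/\lambda\in L\Z+(-\eta,\eta)$.
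Then
\[
S^n_{\lambda ab}\,y=\theta_{u+n/\lambda}\,e\in V .
\]
Hence $\lambda ab\in\mathcal O(A,V)$, and this set is dense. \qed

\section{Some open questions}\label{sec-open}

The proof of Theorem \ref{D} uses clopen cross-sections. For general minimal flows
we have treated only compact bases.

\begin{ques}
Is every compact metrizable space with a minimal flow HPM?
\end{ques}

Example \ref{ex-K} shows that a given uncountable pairwise disjoint family may fail
against a non-compact base. It does not rule out the existence of a better family
on the same space.

\begin{ques}
Is every compactly HPM space HPM?
\end{ques}

By Theorem \ref{A}, the skew product problem of \cite{DSS} suggests the following
test case.

\begin{ques}
Does every closed connected manifold of positive dimension with one minimal
homeomorphism have uncountably many pairwise disjoint ones?
\end{ques}

\end{document}
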